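# Trading droplets for point charges: a short proof of the low-density expansion in the liquid drop model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Lewin and Seiringer proved that the liquid drop model in a uniform background of density $\rho$ has energy per unit volume $\mu_*\rho+m_*^{2/3}e_{\rm Jel}\,\rho^{4/3}+o(\rho^{4/3})$. We give a short, elementary proof. We let the liquid compete with point charges in a single minimization problem, and show that at low density a minimizer contains no liquid. As a separate application, using a recent theorem of Chodosh and Gianocca, we show that the remainder has exact order $\rho^{5/3}$.

## 1. Introduction

### The theorem

Let $P$ be the De Giorgi perimeter in $\mathbb R^3$, and let $B_r$ be the open ball of radius $r$ about the origin. Write
$$U^\nu(x)=\int\frac{d\nu(y)}{|x-y|},\qquad D(f)=\frac12\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy .$$
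In $U^A$ and $D(A)$, a set $A$ stands for its indicator function. The theorem relates three models.

**Liquid in a background.** For $0<\rho\le1$, put
$$\mathcal E_\Lambda[\rho,\Omega]=P(\Omega)+D(1_\Omega-\rho1_\Lambda),\qquad E_\Lambda(\rho)=\min_{\Omega\subset\Lambda,\ |\Omega|=\rho|\Lambda|}\mathcal E_\Lambda[\rho,\Omega],$$
$$e(\rho)=\lim_{L\to\infty}\frac{E_{B_L}(\rho)}{|B_L|}.$$
This limit exists and is the same for other regular shapes [1, 5, 8]. That fact only gives meaning to the symbol $e(\rho)$: our bounds are proved directly for the lower and upper limits.

**Isolated droplets.** Put
$$\mathcal E(A)=P(A)+D(A),\qquad \mu_*=\min_{0<|A|<\infty}\frac{\mathcal E(A)}{|A|}.$$
The minimum is attained [7]. We call the minimizers *optimal droplets*, and $m_*$ is the largest volume of an optimal droplet.

**Jellium.** For $X=(x_1,\dots,x_n)$, put
$$J_L(X)=\sum_{j<k}\frac1{|x_j-x_k|}-\sum_jU^{B_L}(x_j)+D(B_L).$$
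Let $\mathcal J_N$ be the minimum of $J_L$ over $N$ points in $\overline{B_L}$, where $|B_L|=N$. The Jellium energy is $e_{\rm Jel}=\lim_{N\to\infty}\mathcal J_N/N$. This limit exists and is negative [11, 12].

**Theorem 1** (Frank–Lewin–Seiringer [8, Theorem 2]). *As $\rho\to0$,*
$$e(\rho)=\mu_*\rho+m_*^{2/3}e_{\rm Jel}\,\rho^{4/3}+o(\rho^{4/3}).$$
*In the upper bound, the error can be taken to be $O(\rho^2)$.*

### Previous results

Choksi and Peletier [3] and Knüpfer, Muratov and Novaga [10] treated regimes in which $\rho\to0$ as the container grows. Emmert, Frank and König [5] obtained the leading term of $e(\rho)$.

The only previous proof of Theorem 1 that I know is that of [8].

- Its lower bound localizes to tetrahedra by the Graf–Schenker inequality and bounds the mass in each of them. It then applies a concentration-compactness decomposition with sharp interaction terms. Finally it invokes the equivalence of canonical and grand-canonical Jellium.
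- Its upper bound uses periodic Jellium, a boundary layer, multipole estimates, and the equivalence of periodic and ordinary Jellium.

That lower bound has no error estimate, and finding one is posed as an open problem in [8].

Chodosh and Gianocca [2] have since proved that optimal droplets are balls of volume $5/2$. This identifies $\mu_*$ and $m_*$, but it does not address the interaction between droplets.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. It uses no localization inequality, concentration-compactness, periodic problem or multipole expansion, and it quotes no equivalence of ensembles. It uses no lemma of [8] and does not use [2]. Apart from the definitions above, it needs only the textbook facts listed in Section 2.

The lower bound comes from one exchange move: cut off a bounded piece of liquid, and either delete it or replace it by a point charge. The upper bound uses a single Jellium minimizer in a ball.

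The method also determines the order of the remainder.

**Theorem 2.** *Let $b=m_*^{2/3}e_{\rm Jel}$. There is a constant $C$ such that, for all small $\rho$,*
$$-C\rho^{5/3}\le e(\rho)-\mu_*\rho-b\rho^{4/3}\le-\frac{b^2}{\mu_*}\rho^{5/3}+C\rho^2 .$$

The left inequality is the only place where [2] is used. The constant $C$ is not computed.

**Borrowed ideas.** As in [8], we relax neutrality with a chemical potential and average trial states over rotations. The alternative "delete or replace" reflects the linearity of the energy in each charge, which is exploited in [4, 8]. Lemma 3(b) is a variant of Lieb's separation argument for Jellium (see [11, Lemma 25]). Lemma 4 combines the usual density estimate with an average over cuts, as in the nonexistence proofs [6, 9, 13].

## 2. Two lemmas

We use the following standard facts. See [14, Chapters 12–16] for those about perimeter.

- **Newton's theorem.** The mean of $|\cdot-y|^{-1}$ over the sphere of radius $t$ about $x$ is $\min\{1/t,\,1/|x-y|\}$. In particular, $U^{B_L}$ is $C^1$ on $\mathbb R^3$, and
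$$U^{B_L}(x)=2\pi L^2-\tfrac{2\pi}3|x|^2\qquad\text{for }|x|\le L.\tag{1}$$
- **Perimeter.** We have $P(A)\ge(36\pi)^{1/3}|A|^{2/3}$ and $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$. If $P(\Omega)<\infty$ and $V(r)=|\Omega\cap B_r|$, then for almost every $r$,
$$P(\Omega\cap B_r)+P(\Omega\setminus B_r)=P(\Omega)+2V'(r).\tag{2}$$
- **Compactness in a fixed ball.** A sequence of subsets of a fixed ball with bounded perimeters has an $L^1$-convergent subsequence. Along it, $P$ is lower semicontinuous, the potentials converge uniformly, and $D$ converges.

We also record a scaling relation. Let $\ell=(q/\rho)^{1/3}$ and $\Lambda=B_{\ell L}$. Place point charges of size $q$ at the points $\ell x_j$, in the background $-\rho1_\Lambda$. Their Coulomb energy, without the self-energies of the points, is
$$\frac{q^2}{\ell}J_L(X)=|\Lambda|\,q^{2/3}\rho^{4/3}\,\frac{J_L(X)}{|B_L|}.\tag{3}$$

**Lemma 3 (potentials).** *Let $\Lambda$ be a ball, let $\nu\ge0$ be a finite measure on $\overline\Lambda$, and let $\varphi=U^\nu-\rho U^\Lambda$.*

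*(a) If $\varphi$ is negative somewhere, then $\inf_{\mathbb R^3}\varphi$ is attained in $\overline\Lambda$.*

*(b) If $0\le\sigma\le\nu$ and $\sigma$ has mass at most $M$, where $M>0$, then everywhere*
$$\psi:=U^{\nu-\sigma}-\rho U^\Lambda\ge\inf_{\mathbb R^3}\varphi-4M^{2/3}\rho^{1/3}.$$

*Proof.* (a) The function $\varphi$ is lower semicontinuous and tends to $0$ at infinity, so its negative infimum is attained. It is harmonic outside $\overline\Lambda$. A minimum point there would make it a negative constant on that whole region, which is impossible.

(b) Let $\langle\cdot\rangle$ denote the mean over the sphere of radius $t$ about $x$. Newton's theorem gives $\langle U^{\nu-\sigma}\rangle\le U^{\nu-\sigma}(x)$ and $\langle U^\sigma\rangle\le M/t$. It also gives
$$U^\Lambda(x)-\langle U^\Lambda\rangle\le\int_{B_t}\Big(\frac1{|y|}-\frac1t\Big)dy=\frac{2\pi}3t^2 .$$
Hence $\inf\varphi\le\langle\varphi\rangle\le\psi(x)+M/t+\frac{2\pi}3\rho t^2$. Take $t=(M/\rho)^{1/3}$ and use $1+\frac{2\pi}3<4$. ∎

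Define the *excess* of a set by
$$W(A)=\mathcal E(A)-\mu_*|A|\ge0 .$$
The next lemma says that from any set we can cut off a bounded piece, at a cost of at most half the excess of that piece.

**Lemma 4 (cutting).** *There is a universal $R$ with the following property. Every set $\Omega$ of finite perimeter with $0<|\Omega|<\infty$ has a subset $A$ of positive volume, contained in a ball of radius $R$, such that*
$$P(A)+P(\Omega\setminus A)\le P(\Omega)+\tfrac12W(A).\tag{4}$$

*Proof.* Put the origin at a density point of $\Omega$. Let $\Omega_r=\Omega\cap B_r$ and $V(r)=|\Omega_r|>0$. The function $V$ is locally Lipschitz. We use $V'$ only at radii where (2) holds.

By (2), it suffices to find $r<R$ with $4V'(r)\le W(\Omega_r)$. Suppose instead that
$$4V'(r)>W(\Omega_r)\qquad\text{for all such } r<R .$$
In particular, $V$ is strictly increasing on $[0,R]$. We will show that it grows exponentially.

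Let $s<r<R$ and $S=\Omega_r\setminus\Omega_s$. The sets $\Omega_r$ and $\Omega\setminus\Omega_s$ have intersection $S$ and union $\Omega$. Together with (2) at radius $s$, this gives
$$P(\Omega_r)+2V'(s)\ge P(\Omega_s)+P(S).$$
Distances in $B_r$ are at most $2r$, so $D(\Omega_r)\ge D(\Omega_s)+D(S)+V(s)|S|/(2r)$. Adding these inequalities and using $W(\Omega_s)\ge0$, we get
$$4V'(r)+2V'(s)\ge W(S)+\frac{V(s)\,|S|}{2r}.\tag{5}$$

*The first term on the right forces linear growth.* Since $(36\pi)^{1/3}>4$, there is a universal $c\in(0,6^{-3}]$ such that $W(S)\ge4|S|^{2/3}$ whenever $|S|\le c$.

Fix $a\in[\frac12,R-\frac12]$, and let $u(t)=V(a+t)-V(a-t)$. This is positive for $0<t\le\frac12$. If $u(\frac12)<c$, then (5) with $r=a+t$ and $s=a-t$ gives $u'\ge u^{2/3}$ almost everywhere. Integrating $(u^{1/3})'\ge\frac13$ yields $u(\frac12)\ge6^{-3}\ge c$, a contradiction. Thus $V$ increases by at least $c$ on every unit interval in $[0,R]$.

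*The second term then forces exponential growth.* Given $3<r<R$, choose $s\in(r/3,2r/3)$ with $V'(s)\le3V(r)/r$. This is possible because the integral of $V'$ over that interval is at most $V(r)$.

Both $V(s)$ and $|S|$ are at least $c\lfloor r/3\rfloor\ge cr/6$, and one of them is at least $V(r)/2$. So (5) gives
$$4V'(r)\ge\Big(\frac c{24}-\frac6r\Big)V(r).$$
For $r\ge r_1:=288/c$, this implies $V'\ge cV/192$. If $R>r_1$, we conclude that
$$\tfrac{4\pi}3R^3\ge V(R)\ge c\,e^{c(R-r_1)/192}.$$
This is false for a sufficiently large universal $R$. ∎

We fix this $R$ from now on.

## 3. The lower bound

For $q>m_*$, define
$$\eta(q)=\inf\Big\{\frac{W(A)}{|A|-q}:\ A\subset B_R,\ |A|>q\Big\},$$
with $\inf\emptyset=\infty$. Then $\eta(q)>0$. Otherwise there would be sets $A_i\subset B_R$ with $|A_i|>q$ and $W(A_i)\to0$. A subsequence would converge to an optimal droplet of volume at least $q>m_*$, which is impossible.

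**Proposition 5.** *If $q>m_*$ and $8|B_R|^{2/3}\rho^{1/3}\le\eta(q)$, then*
$$e(\rho)\ge\mu_*\rho+q^{2/3}e_{\rm Jel}\,\rho^{4/3}.$$

*Proof.* Fix $\mu<\mu_*$. Let $\ell=(q/\rho)^{1/3}$ and $\Lambda=B_{\ell L}$.

**Step 1: liquid and points together.** Consider a set $\Omega\subset\Lambda$ of any volume, and any number $n\ge0$ of points $Z=(z_1,\dots,z_n)$ in $\overline\Lambda$. Put
$$H(\Omega,Z)=\mathcal E_\Lambda[\rho,\Omega]-\mu|\Omega|+q\sum_j\big(U^\Omega-\rho U^\Lambda\big)(z_j)+\sum_{j<k}\frac{q^2}{|z_j-z_k|}.$$
Taking $n=0$ shows that
$$E_\Lambda(\rho)\ge\mu\rho|\Lambda|+\inf H.\tag{6}$$

We have $H\ge P(\Omega)+c_1n(n-1)-c_2(n+1)$, with $c_1,c_2>0$ independent of $(\Omega,Z)$. So $n$ and $P(\Omega)$ are bounded along a minimizing sequence. By compactness, $H$ has a minimizer $(\Omega,Z)$. Let
$$\varphi=U^\Omega+\sum_j\frac q{|\cdot-z_j|}-\rho U^\Lambda$$
be its potential. Adding a point at $x\in\overline\Lambda$ changes $H$ by $q\varphi(x)$, so $\varphi\ge0$ on $\overline\Lambda$. By Lemma 3(a),
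$$\varphi\ge0\quad\text{on }\mathbb R^3.\tag{7}$$

**Step 2: the minimizer contains no liquid.** Suppose $|\Omega|>0$. Take $A\subset\Omega$ from Lemma 4, and let $\psi=\varphi-U^A$ be the potential of everything except $A$. Choose $x\in A$ at which $\psi$ is at most its mean over $A$. By (4) and $\mu<\mu_*$,
$$\begin{aligned}H(\Omega,Z)-H(\Omega\setminus A,Z)&=P(\Omega)-P(\Omega\setminus A)+D(A)-\mu|A|+\int_A\psi\\&>\tfrac12W(A)+|A|\,\psi(x).\end{aligned}$$
After $A$ is deleted, adding a point at $x$ changes $H$ by $q\psi(x)$. By minimality, neither deleting $A$ nor replacing it by this point lowers $H$. Therefore
$$\tfrac12W(A)+|A|\,\psi(x)<0\qquad\text{and}\qquad\tfrac12W(A)+(|A|-q)\,\psi(x)<0 .$$
The first inequality gives $\psi(x)<0$. The second then gives $|A|>q$ and
$$\eta(q)\le\frac{W(A)}{|A|-q}<-2\psi(x)\le8|B_R|^{2/3}\rho^{1/3}.$$
The last step is Lemma 3(b), with $\sigma=1_A\,dy$ and $M=|B_R|$, together with (7). This contradicts the hypothesis.

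Hence $|\Omega|=0$. So $\min H$ is the Jellium energy (3) of the configuration $X=Z/\ell$.

**Step 3: restoring neutrality.** As $|x|\to\infty$, we have $|x|\varphi(x)\to q(n-|B_L|)$. Thus (7) gives $\kappa:=n-|B_L|\ge0$. Enlarge the background to the ball $B_{L'}$ of volume $n$, and let $S=B_{L'}\setminus B_L$. Then $|S|=\kappa$ and $L'\le n^{1/3}$.

By Newton's theorem, $U^S$ is everywhere at most
$$v:=\int_S\frac{dy}{|y|}\ge\frac{\kappa}{n^{1/3}},$$
and it equals $v$ on $\overline{B_L}$. In particular, $D(S)\le\kappa v/2$. Consequently
$$\mathcal J_n\le J_{L'}(X)=J_L(X)-\kappa v+D(S)\le J_L(X)-\frac{\kappa^2}{2n^{1/3}}.$$

Fix $e'<e_{\rm Jel}$. For large $L$ we have $\mathcal J_n\ge e'n$, because $n\ge|B_L|$. Thus
$$J_L(X)\ge e'|B_L|+\Big[e'\kappa+\frac{\kappa^2}{2n^{1/3}}\Big].$$
The bracket can be negative only if $\kappa<2|e'|(|B_L|+\kappa)^{1/3}$, which forces $\kappa=O(L)$. In every case, then, $J_L(X)\ge e'|B_L|-O(L)$.

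By (3) and (6),
$$\liminf_{L\to\infty}\frac{E_\Lambda(\rho)}{|\Lambda|}\ge\mu\rho+q^{2/3}e'\rho^{4/3}.$$
Let $\mu\uparrow\mu_*$ and $e'\uparrow e_{\rm Jel}$. ∎

## 4. The upper bound and the proof of Theorem 1

**Proposition 6.** *Let $A\subset B_r$ have finite perimeter and volume $m>0$. If $\rho<m/(8r)^3$, then*
$$e(\rho)\le\frac{\mathcal E(A)}m\,\rho+m^{2/3}e_{\rm Jel}\,\rho^{4/3}+\frac{8\pi}3r^2\rho^2 .$$

*Proof.* Let $\ell=(m/\rho)^{1/3}$, so that $\ell>8r$. For a large integer $N$, take $L$ with $|B_L|=N$, and put $\Lambda=B_{\ell L}$. Then $\rho|\Lambda|=Nm$. Let $X=(x_1,\dots,x_N)$ attain $\mathcal J_N$.

**Step 1: the points are separated.** The point $x_j$ minimizes
$$\varphi_j=\sum_{k\ne j}|\cdot-x_k|^{-1}-U^{B_L}$$
over $\overline{B_L}$. This potential has total charge $-1$, so it is negative far away. By Lemma 3(a), $x_j$ minimizes $\varphi_j$ over all of $\mathbb R^3$.

For $k\ne j$, apply Lemma 3(b) at $x_j$, with background density $1$ and $\sigma=\delta_{x_k}$. It gives
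$$\varphi_j(x_j)-|x_j-x_k|^{-1}\ge\varphi_j(x_j)-4,$$
that is, $|x_j-x_k|\ge\frac14$.

**Step 2: making room at the boundary.** Put
$$I=\sum_{j<k}|x_j-x_k|^{-1},\qquad Q=\tfrac{2\pi}3\sum_j|x_j|^2\le\tfrac{2\pi}3NL^2 .$$
By Step 1, $\nabla\varphi_j(x_j)=0$. Using (1), we obtain $0=\sum_jx_j\cdot\nabla\varphi_j(x_j)=2Q-I$.

Contract the configuration by the factor $t=1-r/(\ell L)$. By (1) and $I=2Q$,
$$J_L(tX)-J_L(X)=Q\Big(\frac2t+t^2-3\Big)=Q\,(1-t)^2\,\frac{2+t}t\le\frac{2\pi Nr^2}{t\,\ell^2}.\tag{8}$$

**Step 3: inserting droplets.** Put $z_j=\ell tx_j$. The balls $z_j+B_r$ lie in $\Lambda$. For large $N$ their closures are disjoint, since $\ell t/4>2r$. Thus, for any rotations $O_1,\dots,O_N$, the set
$$\Omega=\bigcup_j(z_j+O_jA)$$
is admissible for $E_\Lambda(\rho)$.

Average its energy over independent uniform rotations. By Newton's theorem, distinct droplets then interact exactly like point charges $m$ at their centres $z_j$. By (1), the averaged interaction of a droplet with the background exceeds that of the corresponding point charge by
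$$\tfrac{2\pi}3\rho\int_A|y|^2dy\le\tfrac{2\pi}3\rho mr^2 .$$
Hence
$$E_\Lambda(\rho)\le N\mathcal E(A)+\frac{m^2}\ell J_L(tX)+\frac{2\pi}3N\rho mr^2 .$$
Dividing by $|\Lambda|=Nm/\rho$ and using (8), we get
$$\frac{E_\Lambda(\rho)}{|\Lambda|}\le\frac{\mathcal E(A)}m\rho+m^{2/3}\rho^{4/3}\frac{\mathcal J_N}N+\Big(\frac{2\pi}t+\frac{2\pi}3\Big)r^2\rho^2 .$$
Let $N\to\infty$, so that $t\to1$.

The same bound holds for the upper limit over balls $\Lambda$ of all radii. One first shrinks $A$ by a factor tending to $1$, chosen so that $\rho|\Lambda|/|A|$ is an integer. ∎

**Proof of Theorem 1.** Let $\Omega_*$ be an optimal droplet of volume $m_*$, and take $A\subset\Omega_*$ from Lemma 4. By (4),
$$0=W(\Omega_*)\ge\tfrac12W(A)+W(\Omega_*\setminus A)+\int_AU^{\Omega_*\setminus A}.$$
All three terms are nonnegative, so the last one vanishes and $|\Omega_*\setminus A|=0$. We may therefore assume that $\Omega_*\subset B_R$.

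Fix $q>m_*$. Since $\eta(q)>0$, Propositions 5 and 6 give, for all sufficiently small $\rho$,
$$q^{2/3}e_{\rm Jel}\le\frac{e(\rho)-\mu_*\rho}{\rho^{4/3}}\le m_*^{2/3}e_{\rm Jel}+\frac{8\pi}3R^2\rho^{2/3}.$$
Let $\rho\to0$, and then $q\downarrow m_*$. ∎

## 5. The order of the remainder

This section proves Theorem 2. It is not needed for Theorem 1.

The energy per unit volume of the dilate $\lambda\Omega_*$ is $\big(\lambda^{-1}P(\Omega_*)+\lambda^2D(\Omega_*)\big)/m_*$. It is minimal at $\lambda=1$, so $P(\Omega_*)=2D(\Omega_*)$. Therefore
$$\frac{\mathcal E(\lambda\Omega_*)}{|\lambda\Omega_*|}=\frac{\mu_*}3\Big(\frac2\lambda+\lambda^2\Big)=\mu_*+\mu_*(\lambda-1)^2\,\frac{\lambda+2}{3\lambda}.\tag{9}$$

**Upper bound.** Apply Proposition 6 to $A=(1+h)\Omega_*$, with $h=-b\rho^{1/3}/\mu_*$. By (9),
$$e(\rho)-\mu_*\rho-b\rho^{4/3}\le\mu_*h^2\rho+2hb\rho^{4/3}+O(\rho^2)=-\frac{b^2}{\mu_*}\rho^{5/3}+O(\rho^2).$$

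**Lower bound.** We use the following result.

> **Theorem** (Chodosh–Gianocca [2, Theorem 1.1]). Let $V_*=5(2-2^{2/3})/(2^{2/3}-1)\approx3.51$. For $V\le V_*$, balls are the unique minimizers of $\mathcal E$ among sets of volume $V$. For $V>V_*$, there is no minimizer.

In particular, $\Omega_*$ is a ball, and optimizing its radius gives $m_*=5/2$. By the quoted theorem and (9), there is $c_0>0$ such that
$$W(A)\ge c_0(|A|-m_*)^2\tag{10}$$
whenever $m_*\le|A|\le7/2$.

If $A\subset B_R$ and $|A|>7/2$, then $W(A)\ge\eta(3)/2>0$, while $|A|\le|B_R|$. So, after decreasing $c_0$, inequality (10) holds for every $A\subset B_R$ with $|A|\ge m_*$.

For $|A|>q>m_*$ we have $(|A|-m_*)^2\ge(|A|-q)(q-m_*)$. Hence $\eta(q)\ge c_0(q-m_*)$. Proposition 5 therefore applies with
$$q=m_*+8c_0^{-1}|B_R|^{2/3}\rho^{1/3}.$$
Since $q^{2/3}=m_*^{2/3}+O(\rho^{1/3})$, it gives $e(\rho)\ge\mu_*\rho+b\rho^{4/3}-C\rho^{5/3}$. ∎
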